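# Depinning Threshold and Law of Motion for Polarons on Bent Biopolymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Chakrabarti, Piette and Zakrzewski indicate that a sufficiently large curvature gradient sets a polaron in motion along a polymer. In this paper we prove this for broad polarons on a rigid chain at zero temperature, and we determine both the threshold and the motion. The polaron obeys Newton's law with an error small enough to resolve the exponentially small Peierls–Nabarro barrier. We express the critical gradient, asymptotically exactly, through this barrier and the starting position. Below it the polaron is pinned for all time. Above it the polaron converts essentially all the energy gained from the bend into motion, over distances that can be exponentially large in its width. We also treat three-dimensional chains, where a torsion gradient drives the polaron even at constant curvature, and we obtain a sharp speed limit and reflection at kinks.

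## 1. Introduction

Energy released at one site of a protein is often used at another. Davydov proposed that it is carried by a polaron, an excitation localised by its coupling to the vibrations of the chain [1,2]. Such a mechanism needs something to start the polaron and to choose its direction. Later studies have used external electric fields for this purpose [3].

The shape of the chain offers another possibility. Gaididei, Mingaleev and Christiansen observed that, when hopping extends beyond nearest neighbours, a bend acts as a potential well [4], and this model was then extended to flexible chains [5]. Chakrabarti, Piette and Zakrzewski [6] found numerically that a polaron at rest climbs a curvature gradient once the gradient exceeds a critical value, and that it bounces at a kink. They fitted a power law to the onset of the motion, and an exponential to the dependence of the threshold on the starting position.

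The obstacle to motion is the Peierls–Nabarro barrier, the energy difference between polarons centred on a bond and on a site. Collective coordinate descriptions of it are given in [7,8]. Jenkinson and Weinstein [9] proved an exponentially small upper bound for the hopping used here. Formal exponential asymptotics are available for short-range hopping [10]. Bernier and Faou [11] proved that solitons of width $1/\eta$ on a straight lattice can travel about $\eta^{-2}$ widths. Newton's law for solitons in a slowly varying potential is known in the continuum [12,13], where there is no barrier.

None of these results, however, decides whether a lattice polaron released at rest will move. One has to follow the dynamics with an accuracy finer than the barrier, for an exponentially long time. We do so here, and our main results are as follows.

On any weakly bent chain the polaron stays intact for all time and obeys Newton's law with an explicit error (Theorem 1). Suppose that the bending angle grows by $h$ per site and that the polaron starts $L$ sites from the foot of this ramp. The critical gradient is then given by
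$$h_c^2=\frac{(2.276\ldots)\,\eta\,\Delta}{\Lambda_0\ln(1+e^{2\eta L})},$$
where $\Lambda_0$ is explicit and $\Delta=e^{-(\pi^2+o(1))/\eta}$ is the barrier. Above the threshold we find the speed along the ramp (Theorem 2). In three dimensions the polaron is driven towards higher curvature and lower torsion (Theorem 3).

In the next section we present the model, and in Sec. 3 the range of parameters. Sec. 4 constructs the polaron and estimates its barrier. The motion is analysed in Sec. 5, and the last section discusses what remains open.

## 2. Polaron Hamiltonian on a Rigid Chain

The nodes $\vec r_n$, $n\in\mathbb Z$, are joined by unit links $\vec t_n=\vec r_{n+1}-\vec r_n=O_n\vec e_3$. Here $O_{n-1}^{-1}O_n$ is the rotation by the bending angle $\theta_n$ about the axis $(\cos\Phi_n,\sin\Phi_n,0)$. The torsion angle is $\tau_n=\Phi_{n+1}-\Phi_n$.

As noted in [6], physical polarons are too weak to bend an $\alpha$-helix, so we hold the nodes fixed. The electron equation of [6] is then
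$$i\dot\phi_n=2\phi_n-\sum_{m\ne n}J_{nm}\phi_m-g|\phi_n|^2\phi_n,\qquad J_{nm}=(e^\alpha-1)e^{-\alpha|\vec r_n-\vec r_m|},\tag{1}$$
with $\|\phi\|=1$ in $\ell^2(\mathbb Z)$.

We write $\hat u(k)=\sum u_ne^{-ikn}$ and denote Fourier multipliers by their symbols. Put $q=e^{-\alpha}$ and $J_j=(1-q)q^{j-1}$. On a straight chain the linear operator in (1) is
$$E(k)=\frac{2(1+q)(1-\cos k)}{1-2q\cos k+q^2}=Dk^2+O(k^4),\qquad D=\frac{1+q}{(1-q)^2}.\tag{2}$$
It satisfies $E\ge ck^2$ and $E'(k)\sin k\ge c\sin^2k$ on $[-\pi,\pi]$. On a bent chain the operator is $E-B$, where $B_{nm}=J_{nm}-J_{|n-m|}\ge0$ and $B_{nn}=0$. The conserved energy is
$$H=H_0(\phi)-\langle\phi,B\phi\rangle,\qquad H_0(\phi)=\langle\phi,E\phi\rangle-\frac g2\sum|\phi_n|^4 .$$

We assume that the angles are small and that distant parts of the chain do not touch:
$$|\theta_n|\le\vartheta,\qquad \sup_n\sum_{|m-n|>1/\vartheta}e^{-\alpha|\vec r_n-\vec r_m|}\le\vartheta^4.\tag{3}$$

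To expand $B$, let $d=|\vec r_{n+j}-\vec r_n|$. Then $j^2-d^2=\sum_{n\le i<i'<n+j}|\vec t_i-\vec t_{i'}|^2$, so $0\le j-d\le\vartheta^2j^3/12$. Each summand is unchanged when all the $\theta_l$ change sign, so its expansion has no cubic term. Using Taylor's formula for $j\le1/\vartheta$ and (3) for larger $j$, we get $\|B-\tilde B\|\le C\vartheta^4$. Here $\tilde B$ is the symmetric matrix with
$$\tilde B_{n,n+j}=\frac{\alpha J_j}{2j}\sum_{n\le m<m'<n+j}\Big|\sum_{l=m+1}^{m'}\theta_le^{i\Phi_l}\Big|^2 .\tag{4}$$

For constant $\theta$ and $\tau$ the row sums $\beta_n=\sum_m\tilde B_{nm}$ equal $\Lambda(\tau)\theta^2$, where
$$\Lambda(\tau)=\alpha\sum_{j>l\ge1}\frac{J_j(j-l)}{j}\frac{\sin^2(l\tau/2)}{\sin^2(\tau/2)}
=\alpha(e^\alpha-1)\int_0^q\frac{x(1+x)\,dx}{(1-x)^3(1-2x\cos\tau+x^2)}.\tag{5}$$
The second form follows by inserting $J_j/j=(e^\alpha-1)\int_0^qx^{j-1}dx$ and summing the series. It shows that $\Lambda$ decreases strictly on $[0,\pi]$ from the planar value
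$$\Lambda_0=\frac{\alpha q}{2(1-q)^3}.$$
For every chain satisfying (3), the row sums give $\|B\|\le\Lambda_0\vartheta^2+C\vartheta^4$.

## 3. Parameter Values and Range of Validity

The inverse width of the polaron is
$$\eta=\frac g{4D}.$$
Our theorems hold for any fixed $\alpha>0$ and sufficiently small $\eta$, with $\|B\|$ small compared with the binding frequency $D\eta^2$.

The values $\alpha=2$ and $g=2.5$ of [6] give $D\approx1.52$, $\eta\approx0.41$ and $\Lambda_0\approx0.21$. For the angle $\vartheta=0.2$ used there, $\Lambda_0\vartheta^2\approx0.008$, against $D\eta^2\approx0.26$. These values motivate our regime, although we do not prove that $\eta=0.41$ is small enough.

Below, $C$ and $c$ are positive constants independent of $\eta$, of time and of the chain. The symbol $\xi$ stands for any bound of the form $Ce^{-c/\eta}$, so it absorbs powers of $\eta$. We use the norm $\|w\|_\eta^2=\eta^2\|w\|^2+\langle w,Ew\rangle$, for which
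$$\|w\|\le\|w\|_\eta/\eta,\qquad \|w\|_\infty^2\le C\|w\|_\eta^2/\eta.\tag{6}$$

For a centre $X$ put $Y_n=\eta(n-X)$ and, when $X$ is real, $\sigma_n=(1+Y_n^2)^{-1/2}$. Then $|\sigma_n/\sigma_m-1|\le\eta|n-m|$. Let $(\nabla B)_{nm}=B_{n+1,m+1}-B_{nm}$. A fixed smooth symbol $f$ has a rapidly decaying kernel, and therefore
$$\|\sigma^{\pm1}f\sigma^{\mp1}-f\|\le C\eta,\qquad\|[f,B]\|\le C\|\nabla B\|.\tag{7}$$

## 4. Polaron on a Straight Chain

We first construct a polaron held at an arbitrary position. Let $S_X=\sqrt{\eta/2}\,\operatorname{sech}Y$ and $T_X=YS_X$.

**Lemma 1.** *Fix $0<a<\pi/2$. For small $\eta$ and complex $X$ with $|\operatorname{Im}X|\le a/\eta$, the system*
$$(E+\omega)Q-gQ^3=\mu T_X,\qquad\sum Q^2=1,\qquad\sum QT_X=0\tag{8}$$
*has a solution $(Q_X,\omega,\mu)$, analytic in $X$, with*
$$|Q_X-S_X|\le C\eta^{5/2}e^{-|Y|/2},\qquad|\omega-D\eta^2|+|\mu|\le C\eta^4.\tag{9}$$
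*The profile $Q_X(n)$ is an even function of $n-X$ and is real for real $X$. The functions $\omega$ and $\mu$ have period 1, and $\mu$ is odd.*

*Proof.* Put $Q=\sqrt{\eta/2}\,u$, $\omega=D\eta^2\Omega$, $\mu=D\eta^2\tilde\mu$ and $s=\operatorname{sech}Y$. The system becomes
$$u=\mathcal G[2u^3+(1-\Omega)u+\tilde\mu Ys],\qquad \eta\sum u^2=2,\qquad\eta\sum uYs=0,$$
where $\mathcal G=(1+E/(D\eta^2))^{-1}$. By (2), $\mathcal G$ is a fractional linear function of $\cos k$. Partial fractions give its kernel as
$$O(\eta^2)\delta_{nm}+\tfrac\eta2(1+O(\eta^2))e^{-\eta'|n-m|},\qquad\eta'=\eta(1+O(\eta^2)).$$
So $\mathcal G$ is uniformly bounded in the norm $\sup e^{|Y|/2}|u|$. By Taylor's formula and the trapezoidal rule, $(s,1,0)$ solves the system up to $O(\eta^2)$ in this norm.

The linearisation at $(s,1,0)$ is a compact perturbation of the identity. We claim that its inverse is uniformly bounded. Otherwise there are $\eta\to0$, with $\eta\operatorname{Im}X$ convergent, and unit vectors $(v,\Omega_1,\mu_1)$ whose images tend to zero. The form of the kernel and the Arzelà–Ascoli theorem give a locally uniform limit along a subsequence. Since $s^2$ decays, the convergence holds in norm, so the limit is nonzero. On a horizontal line in the $Y$ plane it satisfies
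$$\mathcal Lv:=-v''+v-6s^2v=-\Omega_1s+\mu_1Ys,\qquad\int sv=\int Ysv=0 .$$

The decaying solutions of $\mathcal Lv=0$ are the multiples of $s'$. Pairing with $s'$ and using $\int Yss'=-1$ gives $\mu_1=0$. As $\mathcal L(s+Ys')=-2s$, we have $v=\frac12\Omega_1(s+Ys')+c_1s'$. Since $\int s(s+Ys')=1$, the two constraints give $\Omega_1=c_1=0$, a contradiction.

The contraction principle now gives (9), with uniqueness in a ball of fixed radius in the scaled variables. Uniqueness implies the symmetries, and the implicit function theorem gives analyticity. ∎

By Cauchy's estimates, each derivative in $X$ (denoted by a prime) and each lattice difference improves (9) by a factor $\eta$. We also need the following consequence of Poisson summation and a contour shift. If $f$ is analytic for $|\operatorname{Im}x|\le a/\eta$, with $|f(x)|\le Me^{-\eta|x|/4}$, then for real $X$ the sequence $u_n=f(n-X)$ satisfies
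$$|\hat u(k)|\le CM\eta^{-1}e^{-a|k|/\eta},\qquad|k|\le\pi.\tag{10}$$

From now on $X$ is real and $a=3/2$, unless stated otherwise. We define
$$V(X)=H_0(Q_X),\qquad L_+=E+\omega-3gQ^2,\qquad L_-=E+\omega-gQ^2 .$$
Since $\mu(0)=0$, the profile $Q_0$ is the stationary site-centred polaron.

**Lemma 2.** *Let $\psi=Q_X+w$, with $w=u+iv$ and $r=\|w\|_\eta\le c\eta$, satisfy*
$$\|\psi\|=1,\qquad\langle T_X,u\rangle=\langle Q_X,v\rangle=0.\tag{11}$$
*Then*
$$H_0(\psi)-V(X)\ge\max\{cr^2,\ \langle v,L_-v\rangle-Cr^3/\eta\}.\tag{12}$$
*Moreover $L_-\ge0$ on $Q_X^\perp$.*

*Proof.* We use two results of Weinstein [14]. The form of $-\partial_y^2+1-6\operatorname{sech}^2y$ is $H^1$-coercive on functions orthogonal to $\operatorname{sech}y$ and $y\operatorname{sech}y$. The form of $-\partial_y^2+1-2\operatorname{sech}^2y$ is $H^1$-coercive on functions orthogonal to $\operatorname{sech}y$.

It follows that $L_+$ on $\{Q,T\}^\perp$ and $L_-$ on $Q^\perp$ are uniformly coercive in $\|\cdot\|_\eta$. Indeed, the rescaled linear interpolants of a normalised sequence of counterexamples have a weak $H^1$ limit along a subsequence. The potential term and the constraints pass to the limit, and the kinetic term is lower semicontinuous. By [14] the limit is zero. The potential term then tends to zero, leaving only the coercive form of $E+\omega$, which is a contradiction.

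By (6), (8) and (11),
$$H_0(\psi)-V=\langle u,L_+u\rangle+\langle v,L_-v\rangle+O(r^3/\eta).$$
Since $2\langle Q,u\rangle=-\|w\|^2$, removing the $Q$ component of $u$ costs another $O(r^3/\eta)$. This proves (12). ∎

**Lemma 3.** *The barrier $\Delta=V(\frac12)-V(0)$ is positive for small $\eta$, and $\eta\ln\Delta\to-\pi^2$ as $\eta\to0$. Moreover*
$$V(X)-V(0)=\Delta(1+O(\xi))\sin^2\pi X,\qquad V'=\pi\Delta(\sin2\pi X+O(\xi)),\tag{13}$$
*and $|\mu|\le C\Delta/\eta$, $|\omega'|\le\xi$.*

*Proof.* The function $V$ is even and periodic. Written with bilinear sums, it extends to a bounded analytic function on each strip of Lemma 1. Its $j$-th Fourier coefficient is thus $O(e^{-2\pi aj/\eta})$ for every $a<\pi/2$. This gives $\Delta\le e^{-(\pi^2-o(1))/\eta}$. The same argument gives $|\omega'|\le\xi$.

For the lower bound we use the classical majorant property of the $\ell^4$ norm (see [15] for its use on solitary waves). Define $u^*$ by $\widehat{u^*}=|\hat u|$. This map preserves $\|u\|$, does not increase $H_0$, and does not increase distances in $\|\cdot\|_\eta$. By Poisson summation $\hat S_0>0$, so it fixes $S_0$. Hence for $X=0$ and $X=\frac12$ the sequence $Q_X^*-Q_0$ is real, even and $O(\eta^2)$ in $\|\cdot\|_\eta$. Lemma 2 gives
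$$c\|Q_X^*-Q_0\|_\eta^2\le V(X)-V(0).$$
The case $X=0$ shows that $\hat Q_0\ge0$. The case $X=\frac12$ shows that
$$\Delta\ge c\int_{\pi-1}^{\pi}\big(\hat Q_0-|\hat Q_{1/2}|\big)^2dk.\tag{14}$$

Let $\mathcal F(p)=\sqrt{2\eta}\,\hat Q_0(\eta p)\ge0$. It tends to $\pi\operatorname{sech}(\pi p/2)$ locally uniformly. By (8), it satisfies $(1+p^2)\mathcal F\ge c\,\mathcal F*\mathcal F*\mathcal F$, with periodic convolutions. Put $m(p)=\min_{[p-1,p+1]}\mathcal F$. Keeping two arguments of the convolution in $[p-1,p+1]$, so that the third lies in $[-3,3]$, we find
$$m(2p)\ge c_1p^{-2}m(p)^2\qquad(p\ge1).$$
Thus $\tilde m=c_1m/(4p^2)$ obeys $\tilde m(2p)\ge\tilde m(p)^2$.

Given a small $\varepsilon>0$, choose $p_0$ large and then $\eta$ small, so that $\tilde m(p)\ge e^{-(\pi/2+\varepsilon)p}$ on $[p_0,2p_0]$. Doubling extends this to all $p\ge p_0$. In particular
$$\hat Q_0(k)\ge e^{-(\pi^2/2+\pi\varepsilon)/\eta}\qquad\text{for }\pi-\eta\le k\le\pi .$$
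On the other hand, $\hat Q_{1/2}(\pi)=0$ by symmetry. By (10) with $a=\pi/2-\varepsilon$, the derivative of $\hat Q_{1/2}$ on this interval is at most $C\eta^{-3/2}e^{-(\pi^2/2-\pi\varepsilon)/\eta}$. Hence $|\hat Q_{1/2}|\le\frac12\hat Q_0$ for $0\le\pi-k\le e^{-7\varepsilon/\eta}$, and (14) gives $\Delta\ge e^{-(\pi^2+14\varepsilon)/\eta}$.

The harmonics of $V$ with $j\ge2$ are therefore exponentially smaller than $\Delta$. Since $1-\cos2\pi jX\le2j^2\sin^2\pi X$, (13) follows. Finally, (8) and (9) give
$$V'=2\mu\langle T,Q'\rangle,\qquad\langle T,Q'\rangle=\tfrac\eta2(1+O(\eta^2)),\tag{15}$$
which bounds $\mu$. ∎

## 5. Polaron on a Bent Chain

As in [6], the polaron of the straight chain is placed on the bent one, so $\phi(0)=Q_0$. We put
$$W(X)=\langle Q_X,BQ_X\rangle,\qquad U=V-W,\qquad K(X)=U(0)-U(X).$$

### 5.1 Equation of motion

Let $b=\|B\|$ and $b'=\min(b,\|\nabla B\|/\eta)$. The errors will be measured by
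$$\delta=\eta^2+\sqrt b/\eta,\qquad\kappa=b'+b^{3/2}+\xi(\sqrt b+\Delta).$$

**Theorem 1.** *Let $B$ be any real symmetric operator, and let $\eta$ and $b/\eta^2$ be sufficiently small. Then for all $t\ge0$ we have $\phi=e^{i\gamma}(Q_X+w)$, and there is a momentum $P(t)$, with $X(0)=P(0)=0$, such that $r=\|w\|_\eta$ satisfies*
$$cr^2\le K(X)+Cb^2/\eta^2\le Cb,\qquad|P|\le Cr,\tag{16}$$
$$|\dot X-2DP|\le C\delta r,\qquad\dot X^2\le4DK(X)+C\delta b,\tag{17}$$
$$\int_0^t|\dot P+U'(X)|\,dt'\le C\eta\,r(t)^2+C\kappa\int_0^tr\,dt'.\tag{18}$$

The main difficulty is that a lattice does not conserve momentum. We choose $P$ so that the defect caused by radiation involves two waves with wavenumbers away from both $0$ and $\pi$. Such waves have nonzero group velocity and leave the polaron.

*Proof. Step 1: stability.* We fix $\gamma$ and $X$ by imposing (11) on $\psi=e^{-i\gamma}\phi$. By (15), the Jacobian with respect to $(\gamma,\eta X)$ is uniformly nondegenerate. So $\gamma$ and $X$ continue as $C^1$ functions while $r\le c\eta$.

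Conservation of $H$, together with $|\langle\psi,B\psi\rangle-W|\le2b\|w\|$, gives
$$H_0(\psi)-V\le K+2br/\eta.\tag{19}$$
As $K\le2b$ by (13), Lemma 2 gives the first part of (16). In particular $r\le C\sqrt b$ stays well below $c\eta$, so the decomposition holds for all time.

*Step 2: velocity.* Put $\lambda=\dot\gamma-\omega$ and $N=Q(2|w|^2+w^2)+|w|^2w$, so that $g\|N\|\le Cr^2$. Then
$$i\dot w=(E+\dot\gamma)w-gQ^2(2w+\bar w)-gN-B\psi+(\lambda Q+\mu T-i\dot XQ').\tag{20}$$
Differentiating (11) gives
$$\dot X\big(\langle T,Q'\rangle-\langle T',u\rangle\big)=\langle T,(L_-+\lambda-B)v-g\operatorname{Im}N\rangle,$$
$$\lambda\langle Q,Q+u\rangle=\dot X\langle Q',v\rangle-\langle Q,L_+u-B(Q+u)-g\operatorname{Re}N\rangle .$$
Hence $|\dot X|\le Cr$ and $|\lambda|\le C(\eta r+b)$. By (9) and Taylor's formula, $\|L_-T-2D\eta Q'\|\le C\eta^4$. The first equation therefore gives $\dot X=4D\langle Q',v\rangle+O(\delta r)$.

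Fix a smooth, real, odd, **$\pi$-periodic** symbol $\chi$ with $\chi(k)=k$ for $|k|\le\pi/4$, and define
$$P=2\langle Q',v\rangle+\langle w,\chi w\rangle .$$
The last term is $O(r^2/\eta)$. This proves $|P|\le Cr$ and the first part of (17).

The Cauchy–Schwarz inequality for $L_-$ on $Q^\perp$, applied to $T$ and $v$, gives
$$4D\langle Q',v\rangle^2\le\langle v,L_-v\rangle+C\eta^2r^2 .$$
With (12) and (19), this proves the second part of (17).

*Step 3: force.* The operator $\partial=i\chi$ is real and antisymmetric. Let $R=Q'+\partial Q$, so that $\langle R,Q\rangle=0$. Since $\chi(k)=k$ near $0$, Poisson summation as in (10) gives
$$\|R\|+\|R'\|+\|T'+\partial T\|\le\xi .$$
We have $P=\langle\psi,\chi\psi\rangle+2\langle R,v\rangle$, and
$$\frac d{dt}\langle\psi,\chi\psi\rangle=\langle\psi,[\partial,B]\psi\rangle+\mathcal U(\psi),\qquad\mathcal U(\psi)=-2g\operatorname{Re}\langle\partial\psi,|\psi|^2\psi\rangle,$$
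$$\frac d{dt}2\langle R,v\rangle=2\langle R,BQ-\mu T-L_+u\rangle+O(\xi r(r+b)).$$
We collect the terms in three groups.

* *Terms containing $B$.* We have $\langle Q,[\partial,B]Q\rangle+2\langle R,BQ\rangle=W'$. Replacing $Q$ by $\psi$ in the first term costs at most $C\|\nabla B\|r/\eta$, by (7). It also costs at most $Cbr$, because $\|\partial w\|\le Cr$ and $\|\partial Q\|\le C\eta$. The error is thus $O(b'r)$.

* *Other terms of order zero in $w$.* By (8), $\mathcal U(Q)=2\mu\langle\partial Q,T\rangle$. Adding $-2\mu\langle R,T\rangle$ gives exactly $-V'$, by (15).

* *Other terms of order one in $w$.* By (8), the linear part of $\mathcal U$ is $2\langle u,L_+\partial Q-\mu\partial T\rangle$. We add $-2\langle R,L_+u\rangle$ and use (11) together with $L_+Q'=-\omega'Q+\mu'T+\mu T'$. The sum is
$$-\omega'\|w\|^2-2\mu\langle u,T'+\partial T\rangle=O(\xi r(r+\Delta)).$$

Let $\mathcal U_2$ be the part of $\mathcal U(Q+w)$ of order at least two in $w$. We have shown that
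$$|\dot P+U'(X)|\le|\mathcal U_2|+C\kappa r.\tag{21}$$

To estimate $\mathcal U_2$, write $\mathcal U(\psi)=-\frac g2\mathcal D(\psi,\psi,\bar\psi,\bar\psi)$, where
$$\mathcal D(f_1,\dots,f_4)=\sum_n\sum_{j=1}^4(\partial f_j)\prod_{l\ne j}f_l .$$
The symbol of $\mathcal D$ is $i\sum\chi(k_j)$ on the set $\sum k_j\in2\pi\mathbb Z$. Let $d(k)=\operatorname{dist}(k,\pi\mathbb Z)$. If three of the $k_j$ have $d(k_j)\le\pi/12$, then the fourth has $d\le\pi/4$ and the symbol vanishes.

Take a smooth even cutoff $\zeta$ equal to 1 for $d\le\pi/24$ and to 0 for $d\ge\pi/12$. Define
$$\rho(k)=\exp\big[-(\pi/24-d(k))_+/\eta\big],\qquad z=\rho w .$$
Then $\|z\|\le Cr$, and $w_1:=(1-\zeta)w=(1-\zeta)z$.

By (10), replacing $Q$ by $\zeta Q$ in $\mathcal U_2$ costs $\xi r^2$. After inserting $w=\zeta w+w_1$, every surviving term contains at least two factors $w_1$ or $\partial w_1$, possibly conjugated. Each of the other two factors is bounded pointwise by $C(\sqrt\eta\,\sigma+r/\sqrt\eta)$. By (7),
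$$|\mathcal U_2|\le C\eta^2\|\sigma z\|^2+Cr^4+\xi r^2.\tag{22}$$

*Step 4: escape of the radiation.* We use a positive commutator, as in the theory of Kato smoothing [16], with $\rho$ acting as a Combes–Thomas weight [17] in momentum space. Let
$$A=\tfrac12(\sin k\,\arctan Y+\arctan Y\,\sin k),\qquad I=\langle z,Az\rangle .$$
Then $|I|\le Cr^2$ and $I(0)=0$. Applying $\rho$ to (20) gives $i\dot z=(E+\dot\gamma)z+f$, and so
$$\dot I=\langle z,(i[E,A]+\dot A)z\rangle+2\operatorname{Im}\langle Az,f\rangle .$$

By the mean value theorem,
$$\arctan Y_m-\arctan Y_n=\sigma_n\sigma_m\big[\eta(m-n)+O(\eta^2|m-n|^3)\big].$$
Together with (7) and $|\dot X|\le C\eta$, this yields
$$i[E,A]+\dot A=\eta\,\sigma\big(E'(k)\sin k+O(\eta)\big)\sigma .$$

Let $\zeta_1$ be a smooth cutoff equal to 1 for $d\le\pi/96$ and to 0 for $d\ge\pi/48$. Then $\rho\zeta_1\le\xi$, and $(1-\zeta_1)/\sin k$ is smooth. So (7) gives $\|\sigma z\|\le C\|\sin k\,(\sigma z)\|+\xi r$. The first term of $\dot I$ is therefore at least $c\eta\|\sigma z\|^2-\xi r^2$.

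It remains to bound the contributions of $f$, using $\|\sigma Az\|\le C\|\sigma z\|$ and $\|Az\|\le Cr$.

* *The term $gQ^2(2w+\bar w)$.* We have $\rho(k)/\rho(k')\le e^{|k-k'|/\eta}$. By (10) with $a=3/2$ and Young's inequality, $\|\rho Y^jQ^2\rho^{-1}\|\le C\eta$ for $j=0,1,2$. Also $|Y+i|=\sigma^{-1}$, and $[Y,\rho]=i\eta\,d\rho/dk$ is $\rho$ times a multiplier bounded by 1. Commuting $Y+i$ through $\rho^{\pm1}$ gives $\|\sigma^{-1}\rho Q^2\rho^{-1}\sigma^{-1}\|\le C\eta$. Since $\rho\bar w=\bar z$, this term contributes at most $C\eta^2\|\sigma z\|^2$.

* *The term $gN$.* Its quadratic part contributes at most $Cr^2\|\sigma z\|$, by (6) and $\|\sigma^{-1}\rho\sigma\|\le2$. This is bounded by an arbitrarily small multiple of $\eta\|\sigma z\|^2$ plus $Cr^4/\eta$. Its cubic part contributes at most $Cr^4/\eta$.

* *The term $B\psi$.* We have $\|\rho Bw\|\le br/\eta$. Moreover
$$\rho BQ=\rho\zeta_1BQ+\rho[B,\zeta_1]Q+\rho B(1-\zeta_1)Q$$
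has norm at most $C\|\nabla B\|+\xi b\le Cb'+\xi b$.

* *The last bracket of (20).* By (10), its image under $\rho$ has norm at most $\xi(r+b+\Delta)$.

Multiplying by $\eta$ and using $r\le C\sqrt b$, we obtain
$$c\eta^2\|\sigma z\|^2\le\eta\dot I+C\kappa r .$$
We insert this into (22) and (21) and integrate in time. This proves (18). ∎

Theorem 1 implies a speed limit. On a chain, $B$ and $S_0$ have nonnegative entries, so $W(0)\ge-C\eta^2b$ and $K\le b(1+C\eta^2)$. Thus (17) gives, for every shape satisfying (3) with $\vartheta/\eta$ small, and for all time,
$$|\dot X|\le2\sqrt{D\Lambda_0}\,\vartheta\,(1+C\delta).\tag{23}$$

We next express the force through the shape of the chain. Put $\bar f_n=\sum_j(1+|j|)^9|(\nabla\tilde B)_{n,n+j}|$. We claim that
$$W'(X)=\sum_n(\beta_{n+1}-\beta_n)S_X(n)^2+O\Big(\eta^2\sum_n\bar f_n\sigma_n^8+\eta\vartheta^4+\xi\vartheta^2\Big).\tag{24}$$

Indeed, $W'=\langle Q,[\partial,\tilde B]Q\rangle$ up to the last two errors. Write $\partial=\sum\partial_m\mathsf S^m$, where $(\mathsf Su)_n=u_{n+1}$. The coefficients decay rapidly and $\sum m\partial_m=1$. For $m>0$ we have
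$$[\mathsf S^m,\tilde B]=\sum_{l=0}^{m-1}\mathsf S^l(\nabla\tilde B)\mathsf S^{m-l},$$
and similarly for $m<0$. Finally, (9) gives
$$|Q(n+l)Q(n+l')-S(n)^2|\le C\eta^2(1+|l|+|l'|)^9\sigma_n^8 .$$
Summing these errors proves (24).

### 5.2 The critical gradient

We now take the planar ramp of [6], whose increment $d\varphi$ we call $h$:
$$\theta_n=h(n+L)\ \text{ for }0\le n+L\le\ell,\qquad\theta_n=0\ \text{ otherwise},\qquad\tau_n=0 .$$
Thus $\vartheta=h\ell$. Let
$$f_*=\max_{x>0}\frac{\sin^2\pi x}{x}=2.276\ldots,$$
which is attained at $x_*=0.371\ldots$, and define
$$F(X)=\frac{\Lambda_0h^2}\eta\ln\big(1+e^{2\eta(L+X)}\big),\qquad h_c^2=\frac{f_*\,\eta\,\Delta}{\Lambda_0\ln(1+e^{2\eta L})}.\tag{25}$$
The value $h=h_c$ corresponds to $F(0)=f_*\Delta$. We fix $0<c_0<\pi^2/4$ so small that $\xi e^{2c_0/\eta}\to0$ for the bounds $\xi$ in $\kappa$ and in (24).

**Theorem 2.** *Fix $C_0>0$ and $0<\varepsilon<\frac14$. Let $\eta\to0$ with*
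$$\eta\ell\to\infty,\qquad\ell\le e^{c_0/\eta},\qquad h\ell^2\le\eta,\qquad-C_0/\eta\le L\le\ell/2 .$$
*Then the following hold once $\eta$ is small enough.*

*(i) If $h\le(1-\varepsilon)h_c$, then $|X(t)|<x_*$ for all $t\ge0$.*

*(ii) If $h\ge(1+\varepsilon)h_c$, the polaron reaches $X=1$ and then advances monotonically to $X=(1-\varepsilon)\ell-L$. Uniformly between these two points,*
$$\dot X^2=4D\Big[\int_0^XF-\Delta\sin^2\pi X\Big](1+o(1)).\tag{26}$$

The condition $h\ell^2\le\eta$ holds automatically when $h$ is of the order of $h_c$.

*Proof.* Constants may now depend on $\varepsilon$ and $C_0$. The total turning angle is at most $\eta$, so (3) holds. Also $b\le Ch^2\ell^2=o(\eta^2)$, so Theorem 1 applies and $\delta\to0$.

We first compute the force. By (4), $\beta_{n+1}-\beta_n=2\Lambda_0h^2(n+L)_++O(h^2)$ for $n+L\le(1-\varepsilon/2)\ell$. For all $n$,
$$\bar f_n\le C\big[h^2(n+L)_++h^2+\vartheta^2e^{-c|n+L-\ell|}\big].$$
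Let $-1\le X\le(1-\varepsilon)\ell-L$, so that $F(X)\ge ch^2/\eta$. In (24), the sites with $n+L>(1-\varepsilon/2)\ell$ contribute $O(h^2\eta^{-1}(\eta\ell)^{-6})$. The other errors, including the replacement of the sum by an integral, are $O(\eta F)$. Since
$$\int x_+\,\tfrac\eta2\operatorname{sech}^2\eta(x-y)\,dx=\frac{\ln(1+e^{2\eta y})}{2\eta},$$
we get $W'=F(1+o(1))$ uniformly.

(i) By (13), $K(\pm x_*)\le-c\Delta$. On the other hand $h^2\le C\eta\Delta$, so
$$b^2/\eta^2\le C\Delta^2\ell^4=o(\Delta).$$
By (16), $X$ can never equal $\pm x_*$.

(ii) Put $G(X)=\int_0^XF$. We have $F'\ge ch^2$ and $F(0)\ge(1+\varepsilon)^2f_*\Delta$. For $X\ge0$ this gives
$$cG\le K\le CG,\qquad|K'|\le CF,\qquad G\ge ch^2X^2,$$
and $K=(G-\Delta\sin^2\pi X)(1+o(1))$. The hypotheses also give $b\le C\eta h$, $b^2/\eta^2\le C\eta F(0)$ and $\kappa=o(h)$.

For the start of the motion put $s=t\sqrt{F(0)}$ and $p=P/\sqrt{F(0)}$. While $-1\le X\le2$, we have $r\le C\sqrt{F(0)}$. For bounded $s$, (17) and (18) become
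$$\frac{dX}{ds}=2Dp+o(1),\qquad p=\int_0^s\Big(1-\frac{\pi\Delta}{F(0)}\sin2\pi X\Big)ds'+o(1).$$
Without the errors this is a tilted pendulum, with $Dp^2=X-(\Delta/F(0))\sin^2\pi X\ge cX$. It passes $X=1$ in bounded time. By Gronwall's inequality there is a time $t_1$ at which $X=1$, $P>0$ and $DP^2=K(1+o(1))$, with $\int_0^{t_1}r\le C$.

We continue from $t_1$ for as long as $\frac12\le DP^2/K\le2$ and $X\le(1-\varepsilon)\ell-L$. There (16) gives $r\le CP$, so $\dot X=2DP(1+o(1))>0$ and $\int_0^tr\le CX$. Now
$$\frac d{dt}(DP^2-K)=K'(2DP-\dot X)+2DP(\dot P+U').$$
Integrating, and using (17) and (18), we find
$$|DP^2-K|\le o(F(0))+C\delta G+C\sqrt G\,(\eta G+\kappa X)=o(G),$$
because $\kappa X=o(hX)=o(\sqrt G)$. So $DP^2/K$ stays close to 1 and the continuation reaches $X=(1-\varepsilon)\ell-L$. This proves (26). ∎

Theorem 2 has several consequences.

* *Starting position.* For a polaron several widths before the ramp, (25) gives $h_c\propto e^{-\eta L}$. This is an exponential law of the kind fitted in [6], with its rate identified. Well inside the ramp the law changes to $h_c\propto L^{-1/2}$.

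* *Onset.* The speed at $X=1$ is asymptotically at least $2\sqrt{Df_*\Delta}$, however small $\varepsilon$ is. In our limit the onset is thus a jump rather than a power law. Because of inertia, the critical force $f_*\Delta$ lies below the static value $\pi\Delta$.

* *Range.* With $L=0$, $h=2h_c$ and $\ell=e^{c_0/\eta}$, the polaron travels an exponentially large number of its own widths.

* *Optimality.* For $L\ll\ell$, (26) shows that the ramp comes arbitrarily close to the speed limit (23). The constant in (23) is therefore sharp.

### 5.3 Torsion and kinks

Finally we consider three-dimensional chains satisfying (3), with forces far above the threshold. The total turning angle need no longer be small. Let
$$\theta_n=\vartheta\,\Theta(n/\ell),\qquad\tau_n=\mathcal T(n/\ell),$$
where $|\Theta|\le1$, and the fixed profiles $\Theta$ and $\mathcal T$ have bounded first and second derivatives. Put
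$$\mathcal W_\infty=\Lambda(\mathcal T)\,\Theta^2,\qquad\mathcal W_\nu=\mathcal W_\infty*\tfrac\nu2\operatorname{sech}^2(\nu\,\cdot).$$

**Theorem 3.** *Let $\eta\to0$ with $\eta\ell\to\nu\in(0,\infty]$, $\ell\le e^{c_0/\eta}$, and*
$$\vartheta/\eta\to0,\qquad\ell\vartheta^2\to0,\qquad\ell\Delta/\vartheta^2\to0 .$$
*Then $X(\ell s/\vartheta)/\ell$ converges, in $C^1$ on bounded intervals of $s\ge0$, to the solution of*
$$x''=2D\,\mathcal W_\nu'(x),\qquad x(0)=x'(0)=0.\tag{27}$$
*If $\nu<\infty$, the profiles may also have finitely many jumps and corners.*

*Proof.* For smooth profiles, (4) and (5) give
$$\beta_{n+1}-\beta_n=\frac{\vartheta^2}\ell\big(\mathcal W_\infty'(n/\ell)+o(1)\big),\qquad\bar f_n\le\frac{C\vartheta^2}\ell .$$
So (24) yields $W'(X)=(\vartheta^2/\ell)(\mathcal W_\nu'(X/\ell)+o(1))$.

A jump or corner at $n_0$ adds at most $C\vartheta^2e^{-c|n-n_0|}$ to $\bar f_n$. Its contribution to the error in (24) is $O(\eta^2\vartheta^2)$, which is negligible when $\nu<\infty$. Summation by parts turns the main term of (24) into a Riemann sum for the same limit.

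In both cases $b'\le C\vartheta^2/(\eta\ell)$, $r\le C\vartheta$ and $\delta\to0$. Consequently
$$\kappa\ell/\vartheta\le C\big(\vartheta/\eta+\ell\vartheta^2+\xi\ell\big)\to0 .$$
Also $V'=O(\Delta)=o(\vartheta^2/\ell)$. With $x=X/\ell$ and $p=P/\vartheta$, (17) and (18) become
$$x'=2Dp+o(1),\qquad p=\int_0^s\mathcal W_\nu'(x)\,ds'+o(1).$$
Since $\mathcal W_\nu'$ is Lipschitz, Gronwall's inequality completes the proof. ∎

As $\Lambda$ decreases with $|\tau|\in[0,\pi]$, a polaron on a chain of constant curvature starts spontaneously towards lower torsion.

Theorem 3 also accounts for the bouncing reported in [6]. Take a ramp with $\nu<\infty$. Up to a shift, $\mathcal W_\nu$ is the convolution of the log-concave functions $\Lambda_0x^2\mathbf 1_{[0,1]}$ and $\frac\nu2\operatorname{sech}^2\nu x$. It is therefore log-concave, as well as positive, analytic and decaying at both ends. It thus has exactly one critical point, its maximum. A solution of (27) that starts anywhere else is periodic. A polaron released below the maximum climbs the ramp, is reflected at its sharp end, and returns to its starting point.

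## 6. Conclusions

We have proved that the shape of a polymer can by itself start and steer a broad polaron. On a curvature ramp the threshold is given by (25) and the speed by (26). The polaron stays intact, and its losses to radiation are negligible over distances that can be exponentially large. In three dimensions it moves in the potential $-\Lambda(\tau)\theta^2$, so a torsion gradient also drives transport. For a given small maximal bending angle, no contact-free shape gives an asymptotically higher speed than the planar ramp.

These results are asymptotic in the polaron width and concern a rigid chain at zero temperature. They do not cover the motion of the nodes, friction, or the room temperature drift reported in [6]. We have determined the exponential rate of $\Delta$ but not its prefactor, so a numerical value of $h_c$ requires this one static quantity of the straight chain.
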